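\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\def\ZZ{{\mathbb Z}}
\def\refpp#1{(\ref{#1})}

\begin{document}

\begin{center}
{\LARGE Minimum norm 6 in rank 72\\[4pt] from nested copies of $E_8$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Griess showed that an even polarization $M,N$ of a Niemeier lattice gives an even unimodular lattice $L(M,N,3)$ of rank 72 and minimum norm 4, 6 or 8, and that the values 4 and 6 are attained. We give a short proof. The examples are built from $E_8$ by linear algebra modulo 2, with no prior knowledge of the Leech lattice, its isometries or its Hermitian structures. The same argument gives minimum norm 8 in ranks 96, 120 and 128.
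\end{abstract}

\tableofcontents

\section{Introduction}

The theory of modular forms bounds the minimum norm of an even unimodular lattice of rank 72 by 8 \cite[Chapter 7]{cs}. In \cite{griess}, Griess studied the rank 72 lattices $L(M,N,3)$ attached to an even polarization $M,N$ of a rank 24 even unimodular lattice. His main result is that their minimum norms are 4, 6 or 8 and that both 4 and 6 are attained. This article gives a simpler proof of that result \refpp{main}.

The substantial point is to find a suitable polarization of the Leech lattice $\Lambda$. Griess takes $M$ from an isometry of $\Lambda$ with square $-1$ and $N$ from the embeddings of $\sqrt2E_8^3$ in $\Lambda$ studied in \cite{poe}. One must also arrange that the two are complementary. Nebe \cite{nebe} uses the nine Hermitian structures on $\Lambda$ over $\ZZ[\frac{1+\sqrt{-7}}2]$ and finds by computer that eight give minimum norm 6 and one gives minimum norm 8. Coulangeon and Nebe \cite{cn} reduce this computation to a search for certain Hermitian sublattices of rank 3. Nebe and Parker \cite{np} show by computer that the example of minimum norm 8 is unique. We do not reprove these later results.

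Our proof needs no symmetry of $\Lambda$ and no search. We apply the construction once to $E_8$ and once to a sublattice $\sqrt2E_8$. The second output is visibly contained in the first, so $\Lambda$ arrives together with a sublattice $M\cong\sqrt2\Lambda$. We then let $N$ be any complement to $M$ which contains a minimal vector $v$ of $\Lambda$. For this choice, the upper and lower estimates for the minimum norm of $L(M,N,3)$ both equal 6, and $(v,v,v)$ gives a minimal vector. These two steps, which make up \refpp{key}, are our contribution.

The construction and the estimates are not new. They go back to Turyn's construction of the Golay code \cite{turyn}, were used for $\Lambda$ by Tits \cite{tits} and by Lepowsky and Meurman \cite{lm}, and were generalized by Quebbemann \cite{queb} and Griess \cite{griess}. Chains of scaled copies of $E_8$ also occur in Forney's description of $\Lambda$ \cite{forney}, and the mere existence of $\sqrt2\Lambda$ inside $\Lambda$ is well known (see \cite[Theorem 4.1]{dmn}).

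Sections 2 and 3 contain the whole proof, including the estimates. The remaining sections recover the supplementary results of \cite{griess}.

\section{Sublattices of $U^k$}

Lattices are positive definite. The {\it norm} of $x$ is $(x,x)$, and $\mu(X)$ is the least norm of a nonzero vector of $X$. We write $X^k$ for the orthogonal sum of $k$ copies of $X$. Recall that $\det Y=|X:Y|^2\det X$ if $Y$ has finite index in $X$.

\begin{de}\label{slattice}
For $s>0$, an {\it $s$-lattice} is $\sqrt s$ times an even unimodular lattice. Equivalently, its norms lie in $2s\ZZ$ and its determinant is $s^n$, where $n$ is the rank. The dual of an $s$-lattice $X$ is $s^{-1}X$. We put $\nu(X):=\mu(X)/s$. This is a positive even integer, unchanged by rescaling.
\end{de}

\begin{de}\label{half}
Let $U$ be an $s$-lattice of rank $n$. A {\it half} of $U$ is a sublattice $M$ of rank $n$ which is a $2s$-lattice. It has index $2^{n/2}$. Dualizing $M\le U$ gives $2U\le M$, so {\it $2U$ is a half of $M$}.

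A {\it complement} to $M$ in $U$ is a half $N$ with $M+N=U$ or, equivalently by comparison of indices, $M\cap N=2U$. We then call $M,N$ an {\it even polarization} of $U$.
\end{de}

The next lemma is the usual completion of a hyperbolic basis.

\begin{lem}\label{complement}
Every half $M$ of an $s$-lattice $U$ has a complement. If $v\in U\setminus M$ has norm $4s$, the complement may be chosen to contain $v$.
\end{lem}

\begin{proof}
Assume $s=1$ and let $2d$ be the rank. On $V:=U/2U$, the quadratic form $q(x):=\frac12(x,x)\bmod 2$ has nondegenerate bilinear form $b(x,y):=(x,y)\bmod 2$. The halves of $U$ are the preimages of the $d$-dimensional subspaces on which $q$ vanishes. In particular, $X:=M/2U$ equals $X^\perp$, so it is dual to $V/X$.

Choose $f_1,\dots,f_d\in V$ giving a basis of $V/X$, with $f_1=v+2U$ if $v$ is prescribed. Let $e_1,\dots,e_d$ be the dual basis of $X$ and put
$$g_i:=f_i+q(f_i)e_i+\sum_{j<i}b(f_i,f_j)e_j .$$
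Then $q(g_i)=2q(f_i)=0$, and $b(g_i,g_j)=2b(f_i,f_j)=0$ for $j<i$. So the preimage of the span of the $g_i$ is a complement to $M$. If $v$ is prescribed, then $q(f_1)=0$ and $g_1=f_1$.
\end{proof}

\begin{nota}\label{tk}
For an even polarization $M,N$ of an $s$-lattice $U$ and $k\ge1$, put
$$T_k(M,N):=\{x\in U^k\mid x_1\equiv\dots\equiv x_k \bmod M,\ \ x_1+\dots+x_k\in N\}$$
and $L(M,N,k):=\frac1{\sqrt{2s}}\,T_k(M,N)$.

Since $U=M+N$, the elements of $T_k(M,N)$ are the $(m_1+y,\dots,m_k+y)$ with $m_i\in M$, $y\in N$ and $\sum m_i\in M\cap N$. Thus $L(M,N,k)$ is the lattice of that name in \cite{griess}. The description by congruences is used in \cite{np}, with $M$ and $N$ interchanged.
\end{nota}

\begin{prop}\label{bounds}
Let $T:=T_k(M,N)$.

(i) $T$ is a $2s$-lattice. That is, $L(M,N,k)$ is even and unimodular, with minimum norm $\nu(T)$.

(ii) If $k\ge2$, then
$$\min\{\tfrac k2\nu(U),\,2\nu(M),\,2\nu(U)\}\le\nu(T)\le\min\{k\nu(N),\,2\nu(M),\,2\nu(U)\}.$$
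\end{prop}

\begin{proof}
Assume $s=1$ and let $n$ be the rank of $U$.

(i) $T$ is the kernel of the map $U^k\to(U/M)^{k-1}\times U/N$ which records the differences $x_i-x_1$ and the sum of the $x_i$. This map is onto: first prescribe the differences, then correct the sum by adding an element of $M$ to $x_1$. So $T$ has index $2^{kn/2}$ and determinant $2^{kn}$. Write $x\in T$ as in \refpp{tk} and put $m:=\sum m_i\in2U$. Each term on the right side of
$$(x,x)=(m,m)-2\sum_{i<j}(m_i,m_j)+2(m,y)+k(y,y)$$
is divisible by 4.

(ii) The upper bound comes from the vectors $(y,\dots,y)$, $(m,-m,0,\dots,0)$ and $(2u,0,\dots,0)$ with $y\in N$, $m\in M$, $u\in U$. For the lower bound, let $0\ne x\in T$. If no coordinate is zero, then $(x,x)\ge k\nu(U)$. Otherwise, all coordinates lie in $M$. If at least two are nonzero, then $(x,x)\ge2\mu(M)=4\nu(M)$. If only one is nonzero, it lies in $M\cap N=2U$, and $(x,x)\ge4\nu(U)$. Now divide by 2.
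\end{proof}

\section{Minimum norms in rank 72}

\begin{nota}\label{e8}
Let $E:=D_8+\ZZ(\frac12,\dots,\frac12)$ be the $E_8$-lattice, where $D_8$ consists of the vectors in $\ZZ^8$ with even coordinate sum. It is a 1-lattice with $\nu(E)=2$. The map
$$x\mapsto(x_1+x_2,\,x_1-x_2,\,\dots,\,x_7+x_8,\,x_7-x_8)$$
doubles norms and sends both $\ZZ^8$ and $(\frac12,\dots,\frac12)$ into $D_8$. So the image $A$ of $E$ is a half of $E$, with $\nu(A)=2$, and $2E$ is a half of $A$. Using \refpp{complement}, choose
\begin{center}
a complement $B$ to $A$ in $E$, \quad a complement $C$ to $2E$ in $A$.
\end{center}
\end{nota}

Rank 72 requires only the case $j=3$ of the next result.

\begin{prop}\label{key}
For each $j\ge3$, there is a $2$-lattice $U$ of rank $8j$ with an even polarization $M,N$ such that $\nu(U)=\nu(M)=4$ and $\nu(N)=2$.
\end{prop}

\begin{proof}
Put
$$U:=T_j(A,B)\le E^j,\qquad M:=T_j(C,2E)\le A^j .$$
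By \refpp{bounds}, $U$ is a 2-lattice, $M$ is a 4-lattice, and the even integers $\nu(U)$, $\nu(M)$ lie between 3 and 4. So both are 4.

The coordinates of a vector of $M$ all lie in $A$, hence are congruent modulo $A$, and their sum lies in $2E\le B$. Therefore $M\le U$, and $M$ is a half of $U$.

A minimal vector $v$ of $U$ has norm 8, while $\mu(M)=16$, so $v\notin M$. By \refpp{complement}, $M$ has a complement $N$ which contains $v$. Since $N$ is a 4-lattice, $\nu(N)=2$.
\end{proof}

\begin{thm}[Griess]\label{main}
(i) There are even unimodular lattices $L(M,N,3)$ of rank $72$ with minimum norm $6$, and others with minimum norm $4$.

(ii) For every even polarization $M,N$ of a rank $24$ even unimodular lattice $U$, the lattice $L(M,N,3)$ is even and unimodular, of minimum norm $4$, $6$ or $8$. More precisely, the minimum norm is
$$\begin{array}{ll}
4&\text{if }\nu(U)=2\text{ or }\nu(M)=2,\\
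6&\text{if }\nu(U)=\nu(M)=4\text{ and }\nu(N)=2,\\
6\text{ or }8&\text{if }\nu(U)=\nu(M)=\nu(N)=4.
\end{array}$$
\end{thm}

\begin{proof}
(i) Take $M,N$ from \refpp{key} with $j=3$. Then \refpp{bounds} gives
$$6\le\mu(L(M,N,3))\le6,\qquad 4\le\mu(L(N,M,3))\le4 .$$

(ii) We quote the classical fact that an even unimodular lattice of rank 24 has minimum norm 2 or 4 \cite[Chapter 7]{cs}. So the three cases are exhaustive, and each is read off from \refpp{bounds} and the evenness of the minimum norm.
\end{proof}

\begin{rem}
For $j=3$, the lattices $U$ and $M$ of \refpp{key} are scaled Leech lattices, by Conway's uniqueness theorem \cite{conway}. The proof uses neither this fact nor the isometry type of $N$.
\end{rem}

\section{The case of three Leech lattices}

This section is not needed for \refpp{main}. We first show that nesting also produces the last case of \refpp{main}(ii). In \cite[Lemma 7.3]{griess}, this case is obtained from certain subgroups of the isometry group of $\Lambda$.

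\begin{lem}
The half $M$ of $U$ constructed in \refpp{key} has a complement $N'$ with $\nu(N')=4$.
\end{lem}

\begin{proof}
Let $D$ be a complement to $2E$ in $B$ and put $N':=T_j(2E,D)\le B^j$. By \refpp{bounds}, this is a 4-lattice with $\nu(N')=4$. It lies in $U$ because $2E\le A$ and $D\le B$. If $x\in M\cap N'$, then its coordinates lie in $A\cap B=2E$, their differences lie in $C\cap2E=2A$, and their sum lies in $2E\cap D=2B$. Hence $x\in2U$.
\end{proof}

For completeness, we include the criterion \cite[Theorem 4.10]{griess} which decides between 6 and 8. The proof is a condensed form of Griess's argument. Our norms are twice his.

\begin{nota}\label{super}
Let $M,N$ be an even polarization of the 1-lattice $\Lambda$ with $\mu(M)=\mu(N)=8$. A {\it super offender} is a quadruple $(w,m_1,m_2,m_3)\in N\times M^3$ such that $\sum m_i\in2\Lambda$, each $w+m_i$ has norm 4, $w$ has norm 8, and the $m_i$ have norms $12,12,8$ in some order.
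\end{nota}

\begin{thm}[Griess]
In the situation of \refpp{super}, $L(M,N,3)$ has minimum norm $6$ if there is a super offender, and $8$ if there is none.
\end{thm}

\begin{proof}
A super offender gives a vector $(w+m_1,w+m_2,w+m_3)$ of norm 12 in $T_3(M,N)$. By \refpp{main}(ii), it remains to obtain a super offender from any $(r_1,r_2,r_3)\in T_3(M,N)$ of norm 12.

By the proof of \refpp{bounds}(ii), no $r_i$ is zero. So each has norm 4 and lies in neither $M$ nor $N$. For $i\ne j$, the vectors $r_i\pm r_j$ lie in $M$. They are nonzero, since otherwise the third coordinate would lie in $N$. Thus $8\pm2(r_i,r_j)\ge8$, and the $r_i$ are pairwise orthogonal.

Every coset of $2\Lambda$ in $\Lambda$ contains a vector of norm at most 8 (\cite{conway}; see also \cite[Lemma 3.1]{nebe}). Choose such a $w$ in $r_1+r_2+r_3+2\Lambda$. Then $w\in N$, and the vectors $m_i:=r_i-w$ lie in $M$ and have sum in $2\Lambda$. In particular $w\ne0$, so $w$ has norm 8. Put $a_i:=(w,r_i)$. As $m_i$ has norm $12-2a_i\in4\ZZ$, each $a_i$ is even.

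For suitable signs, the vector $w\pm r_1\pm r_2\pm r_3\in2\Lambda$ has norm $20-2\sum|a_i|$. It is nonzero since $w$ does not have norm 12. The only possible nonzero norm below 24 in $2\Lambda$ is 16, so $\sum|a_i|=2$. After replacing $w$ by $-w$ if necessary, the $a_i$ are $0,0,2$ in some order, as required.
\end{proof}

\section{Higher ranks}

\begin{coro}
For all $j\ge3$ and $k\ge2$, there is an even unimodular lattice $L(M,N,k)$ of rank $8jk$ and minimum norm $\min\{2k,8\}$.
\end{coro}

\begin{proof}
For the polarization of \refpp{key}, both bounds in \refpp{bounds}(ii) equal $\min\{2k,8\}$.
\end{proof}

The choices $(j,k)=(3,4)$, $(3,5)$, $(4,4)$ give minimum norm 8 in ranks 96, 120, 128. This is \cite[Theorem 5.3]{griess}.

\section{Appendix: polarizations which are not even}

In \cite{griess}, $L(M,N,k)$ is defined more generally for sublattices $M,N$ of a 1-lattice $U$ with $M+N=U$, $M\cap N=2U$ and $(M,M),(N,N)\le2\ZZ$. The proof of \refpp{bounds} covers this case as follows.

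The images of $M$ and $N$ in $U/2U$ are complementary and totally isotropic for $b$, so each has half the dimension, and the determinant count is unchanged. For $x,x'\in T_k(M,N)$, in the notation of that proof,
$$(x,x')=\sum_i(m_i,m_i')+(m,y')+(y,m')+k(y,y')\in2\ZZ .$$
So $L(M,N,k)$ is integral and unimodular. We still have $(x,x)\equiv k(y,y)$ modulo 4, so $L(M,N,k)$ is even exactly when $k$ is even or $\frac1{\sqrt2}N$ is even. The bounds hold with the same proof if we read $\nu$ as $\frac12\mu$ for $M$, $N$ and $T$.

\end{document}
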